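# Entropy and the Clausius Statement Beyond Equilibrium: Sharp Limits for Finite Reservoirs and Finite Cyclic Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operational formulations of thermodynamics define the entropy of any state of any system by means of an ideal reservoir and a reversible weight process. We replace these idealizations by a quantum apparatus with $d$ levels and determine the least entropy it must generate, including the exact leading coefficient. For a reservoir, the minimum is $2\pi^2(\Delta S)^2/\ln^2 d$, where $\Delta S$ is the entropy change of the system. This raises the Reeb–Wolf bound asymptotically by a factor $\pi^2$, and it is attained for every final state of full rank. For a cyclic machine, the minimum is $\pi^2(\mathcal V_1-\mathcal V_2)^2/(2\mathcal V_2\ln^2 d)$, where $\mathcal V_1$ and $\mathcal V_2>0$ are the variances of the surprisal in the initial state and in the full-rank final state. As consequences, we obtain the exact leading corrections to the operational definition of entropy, to the adiabatic availability, and to the Clausius statement for nonequilibrium states. The last becomes a stronger condition that is both necessary and sufficient to this order.

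**Keywords:** foundations of thermodynamics; nonequilibrium entropy; finite reservoir; cyclic machine; adiabatic availability; Clausius statement; correlated catalysis

## 1. Introduction

Thermodynamics describes a system through what can be done to it by other systems: weights, reservoirs, and machines that return to their initial state. A theory meant to hold at every size should therefore say what happens when these auxiliary systems are also finite.

Beretta [1] has recently presented a formulation, in the tradition of Refs. [2,3], in which entropy is defined for all states without assuming extensivity. The entropy of state $A_1$ is

$$S_1=S_0+\Delta E^R_{\rm rev}/T_R, \tag{1}$$

where $\Delta E^R_{\rm rev}$ is the energy gained by a reservoir at temperature $T_R$ in a reversible weight process that takes $A_1$ to a reference state $A_0$. Ref. [1] then extends the Clausius statement to nonequilibrium. A process whose only effect is to transfer energy $E^{A\to B}$, along with some entropy, requires

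$$S^A_{\rm SES}(E_1^A-E^{A\to B})+S^B_{\rm SES}(E_1^B+E^{A\to B})-S_1^A-S_1^B\ \ge\ 0, \tag{2}$$

where $S_{\rm SES}(E)$ is the entropy of the stable equilibrium state with energy $E$. This paper finds what replaces Eq. (1) and Rel. (2) when the apparatus has at most $d$ levels. We set $k_{\rm B}=1$ and $\ell=\ln d$.

### 1.1. Motivation and background

Equation (1) rests on two idealizations. The first is the thermal reservoir, which Ref. [1] notes cannot be realized exactly. It can be removed from the definition at the price of a more elaborate construction [4]. The second is the postulated existence of reversible weight processes for nonequilibrium states. Lieb and Yngvason [5,6] showed that an assumption of this kind is what makes nonequilibrium entropy unique. These axiomatic treatments do not say how nearly reversible an apparatus of given size can be.

### 1.2. Earlier results on finite reservoirs

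Entropy generation with a finite reservoir was expressed as a relative entropy in Ref. [7]. Reeb and Wolf [8] proved that it is at least $2(\Delta S)^2/[\ln^2(d-1)+4]$ when $\Delta S\le0$. Lipka-Bartosik and Perarnau-Llobet [9] found a reservoir of $n$ qubits that erases one maximally mixed qubit with entropy generation asymptotic to $2\pi^2/n^2$. The two results differ by a factor $\pi^2$. We close this gap and extend the construction to general states.

### 1.3. Earlier results on finite cyclic machines

A unitary process on the system alone extracts only the ergotropy, which is generally less than the adiabatic availability [1,10,11]. A machine that is restored, but may end correlated with the system, can do better [12]. Such a machine is also called a correlated catalyst. Wilming [14,15], proving a conjecture of Boes et al. [13], showed that machines of unrestricted size can effect any change of state that increases the entropy and does not lower the rank.

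The known estimates of the required size are far apart. The variance bound of Boes, Ng and Wilming [16] forces an entropy increase of order at least $\ell^{-8}$ when the variance of the surprisal decreases. Rubboli and Tomamichel [17] showed in a broad setting that vanishing correlations require a diverging catalyst. In the other direction, Lipka-Bartosik and Korzekwa [18] showed that an entropy increase of order $\ell^{-1/2}$ suffices if a fixed error in the final state is tolerated. They also observed that matched variances reduce the size needed.

We prove that the threshold is of order $\ell^{-2}$ and find its coefficient, with no error in either the system or the machine. To our knowledge, neither the exponent nor the coefficient was known.

### 1.4. Structure and scope

Sections 2–4 give the definitions and two theorems, Sections 5–7 the proofs, and Sections 8–10 the thermodynamic consequences.

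We work within ordinary finite-dimensional quantum mechanics, so the results do not have the model independence of Ref. [1]. Energy balances refer to mean values. The spectrum of the apparatus and its coupling to the system may be engineered freely. The results are asymptotic in $\ell$, with a controlled remainder.

## 2. States, entropy, and varentropy

System $A$ has $m\ge2$ levels, with $m$ fixed. Its initial state is a density operator $\rho$ with eigenvalues $p_i$. Its final state is $\tau$, with eigenvalues $\tau_i$. The entropy and the *varentropy* are the mean and the variance of the surprisal $-\ln\rho$,

$$S(\rho)=-{\rm Tr}\,\rho\ln\rho,\qquad \mathcal V(\rho)={\rm Tr}\,\rho(\ln\rho)^2-S(\rho)^2 .$$

Both are additive for uncorrelated systems. In a stable equilibrium state, $\mathcal V$ equals the energy variance divided by $T^2$, which is the heat capacity $C$. We write $\Delta S=S(\tau)-S(\rho)$.

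## 3. Weight processes with a finite apparatus

The apparatus has at most $d$ levels and starts in a state $\sigma$, uncorrelated with $A$. A weight process takes $\rho\otimes\sigma$ to $\omega=\Phi(\rho\otimes\sigma)$, whose marginal on $A$ is $\tau$. The change in mean energy is supplied by the weight.

For the lower bounds, $\Phi$ may be any quantum channel that preserves the identity operator. This includes unitary processes, random control, dephasing, and sequences of these. All the processes we construct are unitary.

### 3.1. Finite reservoir: definition

*The apparatus is a finite reservoir if $\sigma\propto\exp(-H^R/T_R)$, where $H^R$ is its Hamiltonian and $T_R>0$.* Its final state is unrestricted. The entropy generated is

$$S_{\rm irr}=\Delta S+\Delta E^R/T_R .$$

### 3.2. Finite cyclic machine: definition

*The apparatus is a cyclic machine if its marginal in $\omega$ is exactly $\sigma$.* Its energy is then unchanged, and

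$$S_{\rm irr}=\Delta S .$$

For a unitary process, this equals the final mutual information between system and machine. Such correlations must be allowed. Indeed, if a unitary process ended in $\tau\otimes\sigma$, then ${\rm Tr}\,\tau^n={\rm Tr}\,\rho^n$ for every $n$, and the spectrum of the system could not change.

## 4. Statement of the least entropy generation

**Theorem 1 (reservoir).**

*(a) There are constants $c,d_0$, depending only on $m$, such that for $d\ge d_0$ every process with a reservoir of at most $d$ levels obeys*

$$S_{\rm irr}\ \ge\ \frac{2\pi^2(\Delta S)^2}{\ell^2}-\frac{c}{\ell^{9/4}} . \tag{3}$$

*(b) For every $\rho$, every full-rank $\tau$, and all large $d$, some unitary process with a reservoir of at most $d$ levels takes $\rho$ exactly to $\tau$, with $S_{\rm irr}=2\pi^2(\Delta S)^2/\ell^2+O(\ell^{-9/4})$.*

For the erasure of one bit with $d=2^n$, the leading term is $2\pi^2/n^2$. The protocol of Ref. [9] is therefore asymptotically optimal.

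**Theorem 2 (cyclic machine).** *Fix $\rho$ and a compact set $\mathcal T$ of full-rank states that excludes the maximally mixed state. For $\tau\in\mathcal T$ define*

$$J(\rho,\tau)=\frac{\pi^2\,[\mathcal V(\rho)-\mathcal V(\tau)]^2}{2\,\mathcal V(\tau)} .$$

*There are positive constants $c,d_0$ such that the following hold for all $d\ge d_0$ and $\tau\in\mathcal T$.*

*(a) If a cyclic machine with at most $d$ levels takes $\rho$ to $\tau$, then*

$$\Delta S\ \ge\ J(\rho,\tau)\,\ell^{-2}-c\,\ell^{-9/4}. \tag{4}$$

*(b) Such a machine exists, and the process can be unitary, if*

$$\Delta S\ \ge\ J(\rho,\tau)\,\ell^{-2}+c\,\ell^{-9/4}. \tag{5}$$

In particular, let $\Delta S\to0^+$ within $\mathcal T$ while the two varentropies stay apart. Then the smallest machine satisfies

$$\ln d_{\min}\ \sim\ \frac{\pi\,|\mathcal V(\rho)-\mathcal V(\tau)|}{\sqrt{2\,\mathcal V(\tau)\,\Delta S}} .$$

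## 5. Proof of the lower bounds

### 5.1. Reduction to two probability distributions

We adapt the construction of Nussbaum and Szkoła [19]. Let $\lambda_a$ and $|a\rangle$ be the eigenvalues and eigenvectors of $\rho\otimes\sigma$. Let $|ij\rangle$ be a product eigenbasis of $\tau\otimes\sigma$. The matrix $\Lambda_{a,ij}=\langle ij|\Phi(|a\rangle\langle a|)|ij\rangle$ is doubly stochastic, so

$$P(a,i,j)=\lambda_a\Lambda_{a,ij},\qquad Q(a,i,j)=\tau_i\sigma_j\Lambda_{a,ij}$$

are probability distributions.

Under $Q$, the indices $i$ and $j$ are independent, with laws $\tau_i$ and $\sigma_j$. Under $P$, the index $a$ has law $\lambda_a$ and the pair $(i,j)$ has law $\langle ij|\omega|ij\rangle$. In particular, $i$ has law $\tau_i$ and, for a machine, $j$ has law $\sigma_j$. For a reservoir, every $\sigma_j$ is positive. In both cases $P$ vanishes wherever $Q$ does.

Define

$$y=-\ln\sigma_j,\qquad \xi=-\ln\tau_i-S(\tau),\qquad \delta=\ln(P/Q).$$

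Then $y+\xi-\delta=-\ln\lambda_a-S(\tau)$. Since the initial state is a product, every function $\phi$ satisfies

$$\mathbb E_P\,\phi(y+\xi-\delta)=\mathbb E\,\phi(y+\zeta). \tag{6}$$

In an expectation without subscript, $y$ has its law under $Q$, and $\zeta$ is an independent variable equal to $-\ln p_i-S(\tau)$ with probability $p_i$. Thus $\mathbb E\zeta=-\Delta S$ and $\mathbb E\zeta^2=\mathcal V(\rho)+(\Delta S)^2$.

With $\phi$ linear, Eq. (6) gives

$$D(P\|Q)=\mathbb E_P\delta=\Delta S+\mathbb E_Py-\mathbb Ey=S_{\rm irr},$$

where $D$ is the relative entropy. Hence $S_{\rm irr}\ge0$. We may assume that $S_{\rm irr}$ is below the leading term in Rel. (3) or (4), since otherwise there is nothing to prove. So $S_{\rm irr}=O(\ell^{-2})$.

We need three estimates. First, Pinsker's inequality gives $\|P-Q\|_1\le\sqrt{2S_{\rm irr}}$. The negative part of $\delta$ is at most $(e^{-\delta}-1)_+$, whose $P$-mean is at most $\frac12\|P-Q\|_1$. Therefore

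$$\|P-Q\|_1=O(\ell^{-1}),\qquad \mathbb E_P|\delta|=O(\ell^{-1}). \tag{7}$$

Second, let $\eta(\delta)=\delta e^\delta-e^\delta+1\ge0$, with $\eta(-\infty)=1$. For $|\delta|\ge1$ we have $|\delta|e^\delta\le3\eta(\delta)$. Therefore

$$\mathbb E_Q\,\eta(\delta)=S_{\rm irr},\qquad \mathbb E_P\big[|\delta|\,\mathbf 1_{|\delta|>1}\big]\le3S_{\rm irr}. \tag{8}$$

Third, the variational inequality for relative entropy gives, for every bounded $F$,

$$S_{\rm irr}\ \ge\ \mathbb E_PF-\ln\mathbb E_Qe^F\ \ge\ \mathbb E_PF-\mathbb E_Q(e^F-1). \tag{9}$$

### 5.2. The test function

Put $b=\ell^{3/4}$ and $\kappa=2\pi/(\ell+4b)$. The function

$$\psi_0(y)=\kappa\tan\big[\kappa(y-\ell/2)/2\big]$$

is familiar from the minimization of Fisher information on an interval [20]. It satisfies $2\psi_0'-\psi_0^2=\kappa^2$ between its poles at $-2b$ and $\ell+2b$. At distance $s$ from the nearer pole, $|\psi_0|\le2/s$.

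Multiply $\psi_0$ by a smooth cutoff that varies on the scale $b$, equals one on $[-b,\ell+b]$, and vanishes outside $[-3b/2,\ell+3b/2]$. The product $\psi$ obeys

$$\psi=O(b^{-1}),\qquad \psi'=O(b^{-2}),\qquad \psi''=O(b^{-3})$$

on the whole real line.

The size of the apparatus enters through one fact only: $y\ge0$ and $Q(y>\ell+b)\le d\,e^{-\ell-b}=e^{-b}$. Since $b^{-3}=b\,\ell^{-3}=\ell^{-9/4}$, it follows that

$$\mathbb E\big[2\psi'(y)-\psi(y)^2\big]=4\pi^2\ell^{-2}+O(b^{-3}). \tag{10}$$

### 5.3. Proof of Theorem 1(a)

Use Eq. (6) with $\phi=\psi$. By Eq. (7), its left side is $\mathbb E_P\psi(y+\xi)+O(b^{-2}\ell^{-1})$. Its right side is $\mathbb E\psi-\Delta S\,\mathbb E\psi'+O(b^{-3})$. Also, $\mathbb E_Q\psi(y+\xi)=\mathbb E\psi+O(b^{-3})$, because $\xi$ has zero mean and is independent of $y$ under $Q$. Subtracting,

$$(\mathbb E_P-\mathbb E_Q)\,\psi(y+\xi)=-\Delta S\,\mathbb E\psi'+O(b^{-3}).$$

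Now take $F=-\Delta S\,\psi(y+\xi)$ in Rel. (9). We have $e^F-1=F+F^2/2+O(b^{-3})$ and $\mathbb E_Q\psi(y+\xi)^2=\mathbb E\psi^2+O(b^{-3})$. Hence

$$S_{\rm irr}\ \ge\ \tfrac12(\Delta S)^2\,\mathbb E[2\psi'-\psi^2]+O(b^{-3}).$$

Equation (10) gives Rel. (3). The remainders involve the states only through $|\Delta S|$ and the first two absolute moments of $\xi$ and $\zeta$. These are bounded in terms of $m$. ∎

### 5.4. Proof of Theorem 2(a)

Here $\xi$ is bounded uniformly on $\mathcal T$, and $y$ has the same law under $P$ and $Q$. Use Eq. (6) with $\phi'=\psi$. Since $\Delta S=O(\ell^{-2})$, its right side is

$$\mathbb E\phi+\tfrac12\mathcal V(\rho)\,\mathbb E\psi'+O(b^{-3}). \tag{11}$$

On the left side, write

$$\phi(y+\xi-\delta)=\phi(y+\xi)-\delta\,\psi(y)-\int_0^\delta[\psi(y+\xi-s)-\psi(y)]\,ds .$$

The integral is $O(b^{-2}|\delta|)$ for $|\delta|\le1$ and $O(b^{-1}|\delta|)$ otherwise. By Eqs. (7) and (8), its $P$-mean is $O(b^{-3})$.

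Because the machine is restored, $\mathbb E_Q[(e^\delta-1)\psi(y)]=0$. Hence

$$\mathbb E_P[\delta\,\psi(y)]=\mathbb E_Q[\eta(\delta)\psi(y)]=O(S_{\rm irr}/b)=O(b^{-3}).$$

Finally, expand $\phi(y+\xi)$ to second order. By Eq. (7), we may replace $P$ by $Q$ in the quadratic term. The left side of Eq. (6) is therefore

$$\mathbb E\phi+\mathbb E_P[\xi\psi(y)]+\tfrac12\mathcal V(\tau)\,\mathbb E\psi'+O(b^{-3}). \tag{12}$$

Let $\theta=[\mathcal V(\rho)-\mathcal V(\tau)]/[2\mathcal V(\tau)]$. Equating (11) and (12) gives

$$\mathbb E_P[\xi\psi(y)]=\theta\,\mathcal V(\tau)\,\mathbb E\psi'+O(b^{-3}).$$

Take $F=\theta\,\xi\,\psi(y)$ in Rel. (9). Then $\mathbb E_QF=0$ and $\mathbb E_QF^2=\theta^2\mathcal V(\tau)\,\mathbb E\psi^2$, so

$$\Delta S\ \ge\ \tfrac12\theta^2\mathcal V(\tau)\,\mathbb E[2\psi'-\psi^2]+O(b^{-3}).$$

Equation (10) gives Rel. (4). ∎

## 6. Proof that random processes can be replaced by unitary ones

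We recall the standard facts on majorization [21]. For nonnegative vectors $v,w$ of equal length and equal sum, $v\succ w$ means that $w$ is the image of $v$ under a doubly stochastic matrix. Such matrices are the mixtures of permutation matrices. Moreover, $v\succ w$ holds if and only if $K_v(t)\ge K_w(t)$ for all real $t$, where

$$K_v(t)=\sum_a(v_a-e^{-t})_+ .$$

In this section and the next, states are probability vectors. A permutation of the product eigenbasis of $\rho\otimes\sigma$ is unitary. A final unitary on $A$ alone turns the eigenbasis of $\rho$ into that of $\tau$.

**Lemma.** *Let $\sigma$ have $n$ entries, and let $p\otimes\sigma\succ\omega$, where $\omega$ has marginal $\tau$ on $A$.*

*(a) If $\sigma$ is a reservoir, then a permutation with a reservoir of at most $(m+1)n$ levels gives the same $\tau$ and the same $\Delta E^R/T_R$.*

*(b) If the other marginal of $\omega$ is $\sigma$, then a permutation with a cyclic machine of at most $mn$ levels takes $p$ exactly to $\tau$.*

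*Proof of (a).* Write $\omega$ as a mixture of permutations of $p\otimes\sigma$. The pair $(\tau,\Delta E^R)$ is an affine function of $\omega$ with values in an $m$-dimensional space. By Carathéodory's theorem, at most $m+1$ of the permutations, with a vector $w$ of positive weights, reproduce it.

Choose the Hamiltonian whose Gibbs state at $T_R$ is $\sigma\otimes w$, and let the second factor select the permutation. That factor is left unchanged, so it does not contribute to $\Delta E^R$.

*Proof of (b).* The same device fails for a machine, because the selector may become correlated with the rest of the machine. We use a fixed point instead.

Let $\mathcal A$ be the set of final states reachable from $p$ by permutations with cyclic machines of at most $n$ levels. It is a finite union of polytopes, hence compact. Fix $x\in\mathbb R^m$. We claim that some $\tau'\in\mathcal A$ has $x\cdot\tau'\le x\cdot\tau$.

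Let the doubly stochastic matrix $\Lambda_{ij,i'j'}$ take $p\otimes\sigma$ to $\omega$. Define a Markov chain on the levels of the machine, and a cost, by

$$M_{jj'}=\sum_{i,i'}p_i\Lambda_{ij,i'j'},\qquad \bar x_j=\sum_{i,i',j'}p_i\Lambda_{ij,i'j'}\,x_{i'} .$$

The vector $\sigma$ is stationary for $M$ and has mean cost $x\cdot\tau$. It is a mixture of the stationary laws of the closed irreducible classes. One of these classes, $\mathcal C$, therefore has mean cost $x_*\le x\cdot\tau$. Since $\bar x-x_*$ has zero stationary mean on $\mathcal C$, there is a vector $h$ that solves the Poisson equation

$$\bar x_j+(Mh)_j=x_*+h_j\qquad(j\in\mathcal C). \tag{13}$$

The rows of $\Lambda$ with $p_i>0$ and $j\in\mathcal C$ are supported on $j'\in\mathcal C$. If some $p_i$ vanish, fill the missing rows by sharing the column deficits equally among them. This gives a doubly stochastic matrix on $\{1,\dots,m\}\times\mathcal C$.

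Let $s$ be any probability vector on $\mathcal C$. By Eq. (13), this matrix takes $p\otimes s$ to a distribution in which $x_i+h_j$ has mean $x_*+h\cdot s$.

Fix an ordering of the pairs $(i,j)$ by increasing $x_i+h_j$. Let $\Pi(s)$ place the entries of $p\otimes s$, in decreasing order, on these ordered pairs. This arrangement minimizes the mean of $x_i+h_j$ over permutations, and hence over doubly stochastic matrices. Thus

$$\sum_{i,j}\Pi(s)_{ij}\,(x_i+h_j)\ \le\ x_*+h\cdot s . \tag{14}$$

Sorting is continuous, so the map from $s$ to the machine marginal of $\Pi(s)$ is continuous. By Brouwer's theorem it has a fixed point $s$. This $s$ is a cyclic machine driven by a permutation. The terms in $h$ cancel in Rel. (14), leaving $x\cdot\tau'\le x_*$ for the marginal $\tau'$ on $A$. The claim follows.

Since $x$ was arbitrary, no hyperplane strictly separates $\tau$ from $\mathcal A$. So $\tau$ lies in the convex hull of $\mathcal A$, and is a mixture of at most $m$ of its points. Take the weighted direct sum of the corresponding machines and apply each permutation on its own block. Every block is restored, and the system ends in $\tau$. ∎

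## 7. Proof of attainability

By the Lemma, it remains to construct a majorization with the required marginals. Put

$$L=\ell-13\ln\ell,\qquad k=\pi/L,\qquad \mu=L^{-5/2},\qquad q=(1+\mu)\tau-\mu u,$$

where $u$ is the uniform vector. We first aim at $q$. A small correction in Section 7.4 will bring the final state to $\tau$.

In this section, $\xi_i=-\ln q_i-S(q)$, the variable $\zeta$ equals $-\ln p_i-S(q)$ with probability $p_i$, and $\langle\cdot\rangle$ is the average with weights $q_i$. We write $\Delta=S(q)-S(\rho)=\Delta S+O(\mu)$. For large $L$, both $\xi$ and $\zeta$ are bounded. For Theorem 2, all estimates are uniform on $\mathcal T$.

### 7.1. A continuous model

Let the surprisal of the apparatus, up to a shift, have density

$$g(y)=\frac2L\sin^2(ky),\qquad 0\le y\le L,$$

with distribution function $G$. This is a continuous version of the profile found for qubit erasure in Ref. [9]. With $r=\min(y,L-y)$, we have $8r^2\le L^3g\le2\pi^2r^2$ and

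$$g^{(n)}=O(g\,r^{-n})\quad(n\le4),\qquad g'^2/g=2g''+4k^2g . \tag{15}$$

Let $\chi$ be a fixed smooth function of $r/r_0$, equal to zero for $r\le r_0$ and to one for $r\ge2r_0$. For bounded coefficients $\alpha_i,\beta_i,\gamma_i$, to be chosen below, define

$$\varepsilon_i=\frac{\alpha_i(\chi g)'+\beta_i(\chi g)''+\gamma_i(\chi g)'''}{g}.$$

By Eq. (15), $\varepsilon_i=O(r^{-1})$ and $\varepsilon_i'=O(r^{-2})$, uniformly in $r_0\ge1$. Fix the constant $r_0$ so large that $|\varepsilon_i|\le1/2$ and $|\varepsilon_i'|\le1/4$.

The final joint density is taken to be $q_i\,g(y)[1+\varepsilon_i(y)]$. Its marginal on $A$ is exactly $q$. Up to a common shift, the initial and final joint surprisals are

$$Z_{\rm in}=y+\zeta,\qquad Z_{\rm out}=y+\xi_i-\ln[1+\varepsilon_i(y)].$$

In $Z_{\rm in}$, the variable $y$ has density $g$ and is independent of $\zeta$. In $Z_{\rm out}$, the pair $(i,y)$ has the final joint density. We now compute

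$$f(t)=\Pr(Z_{\rm in}\le t)-\Pr(Z_{\rm out}\le t).$$

First let $t\in[0,L]$, with $r=r(t)$ larger than a suitable constant. Put $s=t-\xi_i$ and $\varepsilon=\varepsilon_i(s)$. The map $y\mapsto y-\ln[1+\varepsilon_i(y)]$ is increasing. It takes the value $s$ at $y=s+\nu$, where $\nu=\varepsilon-\varepsilon^2/2+O(r^{-3})$. With all functions evaluated at $s$,

$$
\begin{aligned}
\int_0^{s+\nu}g\,(1+\varepsilon_i)\,dy
&=G+\alpha_ig+\beta_ig'+\gamma_ig''+g\,(\varepsilon+\varepsilon^2/2)+O(gr^{-3})\\
&=G+(\alpha_i+2k^2\alpha_i^2)\,g+(\alpha_i+\beta_i)\,g'+(\alpha_i^2+\beta_i+\gamma_i)\,g''+O(gr^{-3}).
\end{aligned}
$$

The second line uses Eq. (15). Expand it about $t$, noting that $k^2g'=O(gr^{-3})$, and average over $i$. Subtracting the result from the expansion of $\mathbb E\,G(t-\zeta)$ gives

$$f(t)=f_0\,g(t)+f_1\,g'(t)+f_2\,g''(t)+O(L^{-3}r^{-1}), \tag{16}$$

where

$$
\begin{aligned}
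f_0&=\Delta-\langle\alpha\rangle-2k^2\langle\alpha^2\rangle,\\
f_1&=\tfrac12\big[\mathbb E\zeta^2-\mathcal V(q)\big]+\langle\alpha\xi\rangle-\langle\alpha+\beta\rangle,\\
f_2&=\tfrac16\big[\langle\xi^3\rangle-\mathbb E\zeta^3\big]-\tfrac12\langle\alpha\xi^2\rangle+\langle(\alpha+\beta)\xi\rangle-\langle\alpha^2+\beta+\gamma\rangle .
\end{aligned}
$$

Within a bounded distance of $0$ or $L$, we have $f=O(L^{-3})$, because both distributions have tails of that size there. Farther outside $[0,L]$, $f$ vanishes. Consequently, *if $f_0\ge0$ and $f_1=f_2=0$, the negative part of $f$ satisfies*

$$\int f_-(t)\,dt=O(L^{-3}\ln L). \tag{17}$$

### 7.2. Choice of the coefficients

*Reservoir.* Take all coefficients independent of $i$, with $\alpha=\Delta-2k^2\Delta^2-k^3$. Then $f_0=k^3+O(k^4)>0$. Choose $\beta$ so that $f_1=0$, and then $\gamma$ so that $f_2=0$. Integration by parts shows that the mean of $y$ changes by

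$$-\alpha\int\chi g\,dy=-\Delta+2k^2\Delta^2+O(L^{-3}). \tag{18}$$

*Cyclic machine.* Take $\alpha_i=\alpha\xi_i$, $\beta_i=\beta\xi_i$, and $\gamma_i=0$. Since $\langle\xi\rangle=0$, the final density of $y$ is exactly $g$. Choose

$$\alpha=-\frac{\mathcal V(\rho)+\Delta^2-\mathcal V(q)}{2\,\mathcal V(q)},$$

so that $f_1=0$. The coefficient of $\beta$ in $f_2$ is $\mathcal V(q)$, which is bounded away from zero. A bounded $\beta$ therefore gives $f_2=0$, without affecting $f_1$. Finally,

$$f_0=\Delta-2k^2\alpha^2\mathcal V(q)=\Delta S\,[1+O(\ell^{-2})]-J(\rho,\tau)\,\ell^{-2}+O(\ell^{-5/2}).$$

Under Rel. (5), this is positive for large $d$.

### 7.3. Discrete levels

Choose $y_0\in[12\ln L,\,12\ln L+1]$ so that $n=\int e^{y+y_0}g\,dy$ is an integer. Then $n=O(L^{12}e^L)$. Divide $[0,L]$ into $n$ intervals $I_j$, each contributing one to this integral. An interval of length $\lambda$ has $g$-mass at least a constant times $\lambda^3/L^3$. Hence every $I_j$ has length $O(L^{-3})$. Define

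$$\sigma_j=\int_{I_j}g\,dy,\qquad \omega_{ij}=q_i\int_{I_j}g\,(1+\varepsilon_i)\,dy .$$

The marginal of $\omega$ on $A$ is $q$. For the machine, its other marginal is $\sigma$. For $y\in I_j$, the mean value theorem gives

$$-\ln\sigma_j=y_0+y+O(L^{-3}),\qquad -\ln\omega_{ij}=y_0+S(q)+Z_{\rm out}+O(L^{-3}).$$

For the reservoir, Eq. (18) is therefore also the value of $\Delta E^R/T_R$.

Let $\hat f$ be the distribution function of the surprisal of $p\otimes\sigma$ minus that of $\omega$. Moving a random variable by $O(L^{-3})$ changes its distribution function by $O(L^{-3})$ in integral norm. So $\hat f$ also obeys Eq. (17).

### 7.4. From approximate to exact majorization

Term-by-term integration gives

$$K_{p\otimes\sigma}(t)-K_\omega(t)=\int_{-\infty}^te^{s-t}\hat f(s)\,ds . \tag{19}$$

This difference can be negative only between the least and the greatest surprisal of $\omega$. Below that range, $K_\omega=0$. Above it, $K_\omega=1-mn\,e^{-t}\le K_{p\otimes\sigma}$. The range lies within a bounded distance of $[y_0,y_0+L]$.

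We remove the deficit by adding blocks of levels to the apparatus. For a machine, a block is a single level, and we put $v=p$. For a reservoir, it is two levels with relative weights $3/4$ and $1/4$, and we put $v=p\otimes(3/4,1/4)$. In both cases the block is assigned the final vector $w$, uniform and of the same length as $v$.

The vector $v$ is not uniform. For a machine, this follows from $\Delta S>0$. Hence $K_v-K_w$ is nonnegative everywhere, and is at least some $z_*>0$ on some interval $[t_*,t_*+h]$. The constants $z_*$, $t_*$ and $h>0$ depend only on $\rho$. A block of weight $e^{-y}$ adds $e^{-y}(K_v-K_w)(t-y)$ to the left side of Eq. (19).

Cover the range of surprisals by $O(L)$ consecutive intervals $[t_a,t_a+h]$. Let $z_a\ge0$ be the largest deficit on the $a$-th interval. Equation (19) and a geometric sum give

$$\sum_a z_a\ \le\ \frac{e^h}{1-e^{-h}}\int\hat f_-\,dt=O(L^{-3}\ln L).$$

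Put $y_a=t_a-t_*$, and add $\lceil z_ae^{y_a}/z_*\rceil$ blocks of weight $e^{-y_a}$ for each $a$. This removes every deficit and uses $O(L^{12}e^L)$ levels. The total added weight is at most

$$\sum_a\big(z_a/z_*+e^{-y_a}\big)=O(L^{-3}\ln L),$$

which is less than $\mu$ for large $L$. Add one further block to make the added weight exactly $\mu$, and divide all vectors by $1+\mu$.

Majorization now holds exactly. The final state of $A$ is $(q+\mu u)/(1+\mu)=\tau$. For the machine, each added level keeps its weight, so the machine is restored. For the reservoir, the added blocks and the normalization change $\Delta E^R/T_R$ by $O(\mu)$. Equation (18) then gives

$$S_{\rm irr}=2\pi^2(\Delta S)^2\ell^{-2}+O(\ell^{-5/2}).$$

The Lemma makes the process unitary, with $O(L^{12}e^L)=O(d/\ell)$ levels. For large $d$ this is at most $d$. Theorems 1(b) and 2(b) follow. ∎

## 8. Entropy measured with a finite reservoir (valid also for nonequilibrium states)

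Choose any reference state $A_0$ of full rank. For an arbitrary state $A_1$, let $M_d$ be the infimum of $\Delta E^R/T_R$ over weight processes that take $A_1$ to $A_0$ with reservoirs of at most $d$ levels. This definition involves neither an ideal reservoir nor a reversible process.

Theorem 1 gives $M_d=S_1-S_0+2\pi^2(S_1-S_0)^2/\ell^2+O(\ell^{-9/4})$. Solving for $S_1$, *the entropy of every state is*

$$S_1=S_0+M_d-\frac{2\pi^2M_d^2}{\ln^2d}+O(\ell^{-9/4}). \tag{20}$$

Equation (1) is recovered as $d\to\infty$. To leading order, the bias of the best finite reservoir depends only on its size and its own reading. It can therefore be removed without further knowledge of the state.

## 9. Adiabatic availability with a finite machine

Let $\ln g_1<S(\rho)<\ln m$, where $g_1$ is the multiplicity of the ground level. There is then a stable equilibrium state $\tau_0$ with entropy $S(\rho)$, temperature $0<T<\infty$, and heat capacity $C>0$. The adiabatic availability is $\Psi=E(\rho)-E(\tau_0)$ [1,3].

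*The supremum of the work obtainable with a cyclic machine of at most $d$ levels is*

$$\Psi_d=\Psi-\frac{\pi^2\,T\,[\mathcal V(\rho)-C]^2}{2\,C\,\ln^2d}+O(\ell^{-9/4}). \tag{21}$$

The limit $\Psi_d\to\Psi$ is due to Wilming [14]. To prove Eq. (21), let $J_0=J(\rho,\tau_0)$ and take $\mathcal T$ to be a small closed neighborhood of $\tau_0$. Every final state satisfies

$$[E(\tau)-E(\tau_0)]/T=D(\tau\|\tau_0)+\Delta S , \tag{22}$$

and both terms on the right are nonnegative.

Suppose the left side is below $J_0/\ell^2$. The quantum Pinsker inequality then gives $\|\tau-\tau_0\|_1=O(\ell^{-1})$. Since $\mathcal V$ is smooth on full-rank states, $J(\rho,\tau)=J_0+O(\ell^{-1})$. By Theorem 2(a), the left side of Eq. (22) is at least $J_0/\ell^2-O(\ell^{-9/4})$.

Conversely, Theorem 2(b) reaches the nearby stable equilibrium state with $\Delta S=J_0/\ell^2+2c\,\ell^{-9/4}$. Its energy exceeds $E(\tau_0)$ by $T\Delta S+O(\ell^{-4})$. ∎

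For example, take three nondegenerate levels with populations $(1/2,1/2,0)$, in order of increasing energy. The ergotropy is zero, while $\Psi>0$. Since $\mathcal V(\rho)=0$, the best machine falls short of $\Psi$ by $\pi^2TC/(2\ln^2d)$ to leading order.

## 10. Clausius statement for nonequilibrium states and finite machines

Let two finite systems $A$ and $B$ start in any joint state $\rho$, which may be correlated. We ask whether a cyclic machine can transfer energy $E=E^{A\to B}$ with no net work. Let $\tau_E$ be the product of the stable equilibrium states with energies $E_1^A-E$ and $E_1^B+E$. Its heat capacity is $C=C^A+C^B$. Define

$$\Sigma(E)=S^A_{\rm SES}(E_1^A-E)+S^B_{\rm SES}(E_1^B+E)-S(\rho).$$

For an uncorrelated initial state, Rel. (2) reads $\Sigma(E)\ge0$.

Let $E$ range over a compact interval on which $C>0$ and both final energies lie strictly between the extremes of their spectra. Negative temperatures are allowed.

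*There is a constant $c$ such that, for large $d$, a cyclic machine with at most $d$ levels can accomplish the transfer only if*

$$\Sigma(E)\ \ge\ \frac{\pi^2\,[\mathcal V(\rho)-C^A-C^B]^2}{2\,(C^A+C^B)\,\ln^2d}-\frac{c}{\ell^{9/4}} . \tag{23}$$

*Conversely, such a machine exists if Rel. (23) holds with $+c$ in place of $-c$.*

Sufficiency is Theorem 2(b) with final state $\tau_E$, since $\mathcal V(\tau_E)=C$. For necessity, any final state $\tau$ with the prescribed mean energies obeys

$$\Sigma(E)=D(\tau\|\tau_E)+\Delta S .$$

The argument following Eq. (22) applies with $\tau_E$ in place of $\tau_0$. It is uniform in $E$ if $\mathcal T$ is a small closed neighborhood of the family $\{\tau_E\}$. ∎

Thus, whenever $\mathcal V(\rho)\ne C$, no finite machine attains equality in Rel. (2).

The loss can also be expressed as an energy. Suppose $\Sigma(E_*)=0$ at an interior point of the interval, with final temperatures such that $\Sigma'(E_*)=1/T^B-1/T^A<0$. Since $\Sigma$ is concave, $E_*$ is the largest transfer allowed by $\Sigma\ge0$. Expanding Rel. (23) about $E_*$ gives

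$$E^{A\to B}_{\max}=E_*-\frac{\pi^2\,[\mathcal V(\rho)-C]^2}{2\,C\,(1/T^A-1/T^B)\,\ln^2d}+O(\ell^{-9/4}). \tag{24}$$

As a check, let $A$ and $B$ be identical, uncorrelated, and initially in stable equilibrium with $T_1^A>T_1^B>0$. The transfer $E_*$ exchanges their temperatures, so $\mathcal V(\rho)=C$ and the leading correction vanishes. Indeed, swapping the two systems accomplishes this transfer with no machine.

## 11. Conclusions

In finite quantum mechanics, the reversible processes assumed in the operational foundations of thermodynamics are approached at the rate $1/\ln^2d$, with the coefficients given by Theorems 1 and 2. For a reservoir, the coefficient is set by the change in entropy. For a cyclic machine, it is set by the change in varentropy, which at stable equilibrium is the heat capacity. Equations (20) and (21) and Rel. (23) give the resulting forms of the definition of entropy, the adiabatic availability, and the nonequilibrium Clausius statement. None of their leading coefficients can be improved.

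Some cases remain open. The constants in the remainders have not been evaluated, so the explicit bound of Ref. [8] remains the one to use for small $d$. When the two varentropies coincide, Theorem 2 shows only that the threshold is $O(\ell^{-9/4})$. Final states that are not of full rank are covered by Theorem 1(a) alone.
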